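# Finite-key security of quantum key distribution with source correlations of arbitrary range

Claude

*Autonomous unpublished manuscript*

## Abstract

The pulses of a fast quantum key distribution (QKD) transmitter depend on earlier setting choices. Current finite-key proofs handle this by splitting the rounds into $L+1$ interleaved groups, where $L$ is the correlation length, and by truncating longer correlations. The splitting enlarges statistical deviations however weak the correlations are, and the truncation fails when they decay slowly. Here we remove both steps. We first prove a Rényi-entropy key-length bound against coherent attacks for partially characterized, correlated sources. It needs no groups and no fictitious rounds, and its correlation penalty vanishes with the correlation strength. We then determine how slowly correlations may decay. If a setting changes the pulse emitted $l$ rounds later by an infidelity of at most $\varepsilon_l$, a single-round Devetak–Winter rate is achievable whenever $\sum_l\varepsilon_l<\infty$. If the sum diverges, no positive rate can be guaranteed. For $\varepsilon_l\propto l^{-\gamma}$ with $\gamma>1$, the optimal secrecy parameter after $N$ rounds is $N^{1-\gamma+o(1)}$.

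## I. Introduction

QKD lets two parties generate a secret key without computational assumptions, provided that their devices obey the model used in the security proof [1]. Most models take the emitted pulses to be independent. This fails at high clock rates, because a modulator of finite bandwidth retains a trace of its earlier inputs [2].

Analytical proofs treat these correlations with an idea of Pereira *et al.* [3]. If the correlation length is $L$, the rounds in one residue class modulo $L+1$ become independent once all other settings are fixed. Currás-Lorenzo *et al.* [4] developed this into a general framework for phase-error estimation, and decoy-state versions followed [5]. The price is an effective block size of $N/(L+1)$ [4]. Unbounded correlations are truncated at an effective length [4,6], which works well for exponential decay. Reference [4] leaves open whether secure key distribution remains possible under slow decay. Arbitrary correlations can be tolerated if a device that tests the source is added [7], but this changes the hardware.

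Numerical proofs have recently reached the same scenario. Building on Ref. [8], Navarrete *et al.* [9] bound the number of phase errors for partially characterized sources with finite $L$. They use semidefinite programs (SDPs), fictitious measurement rounds, and Bernstein's inequality on each of the $L+1$ groups. Tupkary and Arqand [10] extended marginal-constrained entropy accumulation [11] to correlated sources and detectors, which dispenses with phase errors. Their source analysis is also inspired by the interleaving of Ref. [4] and assumes a finite correlation length.

In this work we go beyond these results in three ways. Theorem 1 gives a finite-key bound without interleaving or truncation, in which the cost of correlations is governed by their strength. Theorem 2 proves security for all summable correlations. Theorem 3 gives an attack showing that summability is necessary and that Theorem 2 has the optimal secrecy exponent for power laws. The last two results answer the question of Ref. [4].

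## II. Security analysis

### A. Protocol, notation and secrecy condition

Logarithms are in base 2, $h$ is the binary entropy, $F$ is the squared fidelity, and $i_1^u=i_1,\dots,i_u$. All systems have finite but arbitrary dimension.

> **Box 1: Protocol**
>
> 1. In round $u\in\{1,\dots,N\}$, Alice independently draws $i_u\in\{0,\dots,n_A-1\}$ with probability $p_{i_u}$. Given all settings, she emits $\bigotimes_u\sigma^{(u)}(i_1^u)$ on systems $C_1^N$.
> 2. Eve applies any channel from $C_1^N$ to $B_1^NE$. Bob measures each $B_u$ separately.
> 3. After all measurements, the users announce $y_u$, which is determined by $i_u$ and Bob's basis and outcome. Alice computes a raw symbol $s_u$, taking one of $d$ values, from $i_u$ and $y_u$.
> 4. They run error correction and verification. When this succeeds, its transcript takes at most $2^\lambda$ values, apart from independent public seeds.
> 5. They hash $s_1^N$ to $\ell(y_1^N)$ bits with a public random function under which distinct inputs collide with probability $2^{-\ell}$.

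The protocol is $\epsilon_{\rm sec}$-secret if, for every attack, replacing Alice's key by an independent uniform string of the same length changes the joint state of the key and Eve's information by at most $\epsilon_{\rm sec}$ in trace distance. An abort counts as $\ell=0$. Correctness follows from verification as usual.

We use two source assumptions. The first is the partial characterization of Ref. [9], with known reference states $|\phi_i\rangle$:
$$F\big(\sigma^{(u)}(i_1^u),|\phi_{i_u}\rangle\big)\ge1-\varepsilon .\tag{1}$$
Reference [9] also requires that $\sigma^{(u)}$ depend only on $i_{u-L}^u$. For long-range correlations we replace this requirement by the assumption of Ref. [6]: if $i_1^u$ and $\tilde\imath_1^{\,u}$ differ only at position $u-l$, with $l\ge1$, then
$$F\big(\sigma^{(u)}(i_1^u),\sigma^{(u)}(\tilde\imath_1^{\,u})\big)\ge1-\varepsilon_l .\tag{2}$$

Giving Eve purifications $|\psi^{(u)}(i_1^u)\rangle$ of the pulses can only help her. For a history $\mathbf h=i_1^{u-1}$, define
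$$|\Theta_u(\mathbf h)\rangle=\sum_{i_u^N}\bigotimes_{v=u}^N\sqrt{p_{i_v}}\,|i_v\rangle_{A_v}|\psi^{(v)}(\mathbf h,i_u^v)\rangle_{C_v}.\tag{3}$$
Alice may equivalently prepare $|\Psi\rangle=|\Theta_1\rangle$ and measure the ancillas $A_u$. Each pair $(s_u,y_u)$ then results from a measurement $\{M_{s,y}\}$ on $A_uB_u$.

### B. Single-round operator inequality

Fix $\beta\in(0,\frac12]$ and let $\alpha=1/(1-\beta)$. For positive operators $\rho_s$ on $E$, define
$$\|(\rho_s)_s\|_\beta=\inf_\sigma\Big[\sum_s\operatorname{Tr}\big(\sigma^{-\beta/2}\rho_s\sigma^{-\beta/2}\big)^\alpha\Big]^{1/\alpha},$$
where $\sigma$ ranges over full-rank states. For a normalized state this equals $2^{-\beta H^\uparrow_\alpha(S|E)}$, with $H^\uparrow_\alpha$ the sandwiched Rényi entropy.

Let $f$ be a real function of the announcement. We call an operator $X\succ0$ on $A$ a *witness* for $(f,\beta)$ if every vector $|\psi\rangle_{ABE}$ satisfies
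$$\sum_y2^{\beta f(y)}\|(\rho_{s,y})_s\|_\beta\le\langle\psi|X_A|\psi\rangle,\qquad \rho_{s,y}=\operatorname{Tr}_{AB}\big[M_{s,y}|\psi\rangle\langle\psi|\big].\tag{4}$$
This inequality does not refer to the source. It takes the place of the phase-error operator inequality of Refs. [8,9].

Witnesses follow from asymptotic key-rate bounds. For Hermitian $W$ on $A$, call $(f,W)$ a *tradeoff pair* if every normalized $|\psi\rangle_{ABE}$ satisfies
$$H(S|YE)\ge\mathbb E[f(Y)]-\langle\psi|W_A|\psi\rangle .$$
Such pairs are the dual solutions of standard numerical methods [12]. Given a compact convex set $\mathcal G$ of states on $A$, let $\Omega$ be the difference between the largest and smallest eigenvalues of $W$, and set
$$w=\max_{\rho\in\mathcal G}\operatorname{Tr}\rho W,\qquad V=3\big(2^{f_{\max}}+d\,2^{-f_{\min}}\big),\qquad V_0=V+\Omega^2/8.\tag{5}$$
Let $r(q)$ be the minimum of $H(S|YE)$ over states with $\rho_A\in\mathcal G$ and announcement distribution $q$. This is the worst-case Devetak–Winter rate [13] before subtracting error correction.

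**Lemma 1.** *For every tradeoff pair, $X=2^{\beta W+\beta^2V}$ is a witness, and $\log\operatorname{Tr}\rho X\le\beta w+\beta^2V_0$ for all $\rho\in\mathcal G$. Moreover, $r(q)$ is the supremum of $\sum_yq(y)f(y)-w$ over tradeoff pairs.*

This lemma uses standard arguments and is proved in Appendix B.

### C. Finite-key security with short-range correlations

Let $x_{\min}$ and $x_{\max}$ be the extreme eigenvalues of $X$, and let $\kappa=x_{\max}/x_{\min}$. Define
$$J_u=\sum_{\mathbf h}|\mathbf h\rangle\langle\mathbf h|_{A_1^{u-1}}\otimes|\Theta_u(\mathbf h)\rangle,\qquad D_u=(X^{1/2})^{\otimes(u-1)}\ \text{ on }A_1^{u-1}.$$
The isometry $J_u$ generates rounds $u,\dots,N$ from the history. For a memoryless source it commutes with $D_u$. We quantify the memory by any number
$$\nu\ge\max_u\|D_uJ_uD_u^{-1}-J_u\|_\infty .\tag{6}$$

**Theorem 1** (Key length without interleaving). *Let $X$ be a witness for $(f,\beta)$, let $\nu$ satisfy Eq. (6), and let the convex set $\mathcal G$ contain the $A_u$-marginal of every $|\Theta_u(\mathbf h)\rangle$. Define*
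$$z=\sup_{\rho\in\mathcal G}\Big[\operatorname{Tr}\rho X+2\nu\sqrt{\operatorname{Var}_\rho X}\Big]+\nu^2(x_{\max}-x_{\min}).\tag{7}$$
*The protocol is $\epsilon_{\rm sec}$-secret if, whenever $\ell>0$,*
$$\ell\le\sum_{u=1}^Nf(y_u)-\lambda-\frac{N\log z+\log(1/\epsilon_{\rm sec})}{\beta}.\tag{8}$$

The proof is in Appendix C. Equation (4) tensorizes, so Eve drops out and only $\langle\Psi|X^{\otimes N}|\Psi\rangle$ remains to be bounded. We insert the factors of $X$ one at a time. The first $u-1$ factors reweight the histories, which is harmless because $\mathcal G$ is convex. They also mix different histories, and this moves the marginal of $A_u$ by at most $\nu$.

The detection efficiency need not be basis independent. Bob's measurement may also vary between rounds, provided $X$ is a witness for each of them. The proof uses only that the vectors $|\Theta_u(\mathbf h)\rangle$ are normalized. Hence $A_u$ may also carry a photon-number label with history-dependent probabilities, as in the decoy-state model of Ref. [9].

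The next proposition, proved in Appendix A, bounds $\nu$ for concrete sources. Let $\mathcal G_\varepsilon$ be the set of matrices $[\rho]_{ij}=\sqrt{p_ip_j}\langle\psi_j|\psi_i\rangle$ built from unit vectors with $\langle\phi_i|\psi_i\rangle=\sqrt{1-\varepsilon}$. This is the SDP-representable set of Refs. [9,14]. Let $\mathcal D$ be the set of states with diagonal $(p_i)_i$, and define
$$\mathcal G_{\varepsilon,\xi}=(1-\xi)\,\mathcal G_\varepsilon+\xi\,\mathcal D.\tag{9}$$

**Proposition 1.**

*(a) Suppose Eq. (1) holds and the correlation length is $L$. Let $\xi=1-(1-\varepsilon)^L$. For suitable purifications, one may take $\mathcal G=\mathcal G_{\varepsilon,\xi}$ and $\nu=(\kappa^{L/2}-1)\sqrt\xi$.*

*(b) Suppose that changing $i_{u-l}$ alone changes $|\psi^{(u)}\rangle$ by at most $\delta_l$ in norm. Let $b_l=\sum_{l'\ge l}\delta_{l'}$. One may take $\nu=\sum_{l\ge1}(\kappa^{l/2}-1)b_l$.*

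*(c) Suppose $|\psi^{(u)}\rangle=U_1(i_{u-1})\cdots U_{u-1}(i_1)|\phi_{i_u}\rangle$ for unitaries with $\|U_l(i)-\mathbb 1\|_\infty\le\delta_l$. One may take $\nu=\exp\big[(\sqrt\kappa-1)\sum_ll\delta_l\big]-1$.*

Case (a) is the model of Ref. [9]. There, two SDPs suffice to bound $z$, since $\operatorname{Var}_\rho X\le\operatorname{Tr}\rho(X-x)^2$ for any real $x$. Case (c) includes the linear time-invariant modulators of Refs. [2,4].

### D. Finite-key security with long-range correlations

The bound in Proposition 1(b) diverges for power-law decay, so a different argument is needed there. Assume only Eqs. (1) and (2), and set
$$\xi=1-\prod_{l\ge1}(1-\varepsilon_l),\qquad\tau_G=\sum_{l\ge G}\varepsilon_l .$$

**Theorem 2** (Summable correlations). *Let $(f,W)$ be a tradeoff pair, with $w$ and $V_0$ given by Eq. (5) for $\mathcal G=\mathcal G_{\varepsilon,\xi}$, and let $f_+=\max\{f_{\max}-w,0\}$. Write $N=mG$. Choose $\Delta>0$ and $\theta,\epsilon_0\in(0,1)$, and suppose that $\log(1/\epsilon_0)\le mV_0/4$ and*
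$$\zeta:=\big(\sqrt{2\epsilon_0}+m\sqrt{\tau_G}\big)^2\le\tfrac12 .$$
*If, whenever $\ell>0$,*
$$\ell\le\sum_{u=1}^Nf(y_u)-Nw-\lambda-G\Big(1+2\sqrt{mV_0\log\tfrac1{\epsilon_0}}\Big)-\Delta-3\log\tfrac1\theta,\tag{10}$$
*then the protocol is $\epsilon_{\rm sec}$-secret with*
$$\epsilon_{\rm sec}=3\theta+\frac{G\,h(\zeta)+N\zeta f_+}{\Delta}.\tag{11}$$

The proof, in Appendix C, uses many small sets of widely separated rounds. Each set is nearly memoryless and yields a fictitious, nearly perfect key. A union bound over the sets would be too costly. We instead add their von Neumann entropy deficits and convert the total into a secrecy bound. The sets appear only in the proof, and the users need only their overall counts.

**Theorem 3** (Converse). *Let $\varepsilon>0$, let $(\varepsilon_l)$ be non-increasing, and set $\pi_l=\min\{\varepsilon,\varepsilon_l/2\}$. Consider steps 1–3 of Box 1, followed by any post-processing in which the key length is public and Alice's key is a function of her settings and the public messages. Suppose that, with the ideal states $|\phi_i\rangle$ and some channel, at least $\ell_0\ge1$ bits are output with probability $p_{\rm acc}$. Let $n_0=\lfloor(\ell_0-1)/\log n_A\rfloor$. Then there is a source satisfying Eqs. (1) and (2) for which*
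$$\epsilon_{\rm sec}\ge\frac{p_{\rm acc}}2\max\Big\{1-e^{-n_0\pi_N},\ 1-\frac1{n_0+1}\sum_{k=0}^{N-1}e^{-(\pi_1+\dots+\pi_k)}\Big\}.\tag{12}$$

Several ingredients come from earlier work. The description of the source through operators on Alice's ancilla is from Refs. [8,9]. Weighted Rényi entropies, and the removal of a marginal constraint by duality, are due to Van Himbeeck and Brown (see Refs. [11,15]). The multiplicativity theorem we use is from Ref. [15]. Conditioning on the other settings goes back to Ref. [3]. Summing small relative-entropy errors before passing to a one-shot statement is the strategy of Marwah and Dupuis [16]. That hashing can have a linear smoothing cost, in place of a square root, was shown by Regula and Tomamichel [17]. To our knowledge, the new results are (i) the bound $\langle\Psi|X^{\otimes N}|\Psi\rangle\le z^N$ for correlated sources, (ii) security for all summable correlations, and (iii) the matching converse.

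## III. Results

We first compare Theorem 1 with the memoryless case, for which $\nu=0$ and $z=z_0:=\sup_{\rho\in\mathcal G}\operatorname{Tr}\rho X$. Since $2\sqrt{\operatorname{Var}_\rho X}\le x_{\max}-x_{\min}$ and $z_0\ge x_{\min}$,
$$\log z\le\log z_0+(\kappa-1)(\nu+\nu^2)/\ln2.\tag{13}$$
Define $\mathcal M=L\sqrt\xi$ in case (a) of Proposition 1. Define $\mathcal M=\sum_llb_l$ in case (b), assuming that $\delta_l$ decays exponentially. Define $\mathcal M=\sum_ll\delta_l$ in case (c), assuming that this sum is finite.

**Corollary 1.** *For a fixed tradeoff pair and fixed $\epsilon_{\rm sec}$, a secure key length as $N\to\infty$ is*
$$\ell=\sum_uf(y_u)-Nw-\lambda-2\sqrt{N\big(V_0+\tfrac12\Omega^2\mathcal M\big)\log\tfrac1{\epsilon_{\rm sec}}}-O(1).\tag{14}$$

*Proof.* The witness of Lemma 1 has $\kappa=2^{\beta\Omega}$, so $\nu=\frac12\beta\Omega\mathcal M\ln2+O(\beta^2)$. Equation (13) gives $\log z\le\beta w+\beta^2V_1+O(\beta^3)$ with $V_1=V_0+\Omega^2\mathcal M/2$. Take $\beta^2=\log(1/\epsilon_{\rm sec})/(NV_1)$ in Eq. (8). ∎

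The leading deviation term in Theorem 1 of Ref. [9] carries a factor $\sqrt{L+1}$ for every value of $\varepsilon$. The same factor results from the reduced block size in Ref. [4]. In Eq. (14), correlations only add $\Omega^2\mathcal M/2$ under the square root, with $\mathcal M\le L^{3/2}\sqrt\varepsilon$ in case (a). For the values $L=2$ and $\varepsilon=10^{-5}$ used in Ref. [9], $\mathcal M<0.009$. Since $V_0\ge\Omega^2/8$, our deviation term then exceeds its memoryless value, for the same tradeoff pair, by less than 2%. The interleaving factor is $\sqrt3$. In cases (b) and (c) the range is unbounded, yet the deviation remains $O(\sqrt N)$, whereas truncation needs an effective length that grows with $N$.

In case (a), the leading term is also at least as large as in Ref. [9], for a characterized receiver. The uncertainty relation [18] bounds $H(S|YE)$ from below by the phase-error expression. In addition, $\mathcal G_{\varepsilon,\xi}$ is contained in the set $\mathcal G_{\varepsilon'}$ used there, where $\varepsilon'=1-(1-\varepsilon)^{L+1}$. Overlaps in $\mathcal G_{\varepsilon,\xi}$ deviate from their reference values by at most $2\sqrt\varepsilon+2(L+1)\varepsilon$. For two orthogonal reference states, $\mathcal G_{\varepsilon'}$ allows a deviation of about $2\sqrt{(L+1)\varepsilon}$ (see Appendix A).

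We now turn to slow decay.

**Corollary 2.** *Assume Eqs. (1) and (2), with $\varepsilon>0$ and $(\varepsilon_l)$ non-increasing. Let $q$ be the announcement distribution of the ideal source over a memoryless channel, and evaluate $r(q)$ on $\mathcal G_{\varepsilon,\xi}$.*

1. *If $\sum_l\varepsilon_l<\infty$, then for any $R<r(q)$ the users can output $\lfloor NR\rfloor-\lambda$ bits whenever the observed frequencies lie in a fixed neighborhood of $q$, with $\epsilon_{\rm sec}\to0$.*
2. *If $\sum_l\varepsilon_l=\infty$, every protocol of Theorem 3 with $\ell_0$ linear in $N$ has $\epsilon_{\rm sec}\ge p_{\rm acc}/2-o(1)$.*
3. *If $\varepsilon_l=c\,l^{-\gamma}$ with $c>0$ and $\gamma>1$, part 1 holds with $\epsilon_{\rm sec}=N^{1-\gamma}(\log N)^{O(1)}$. Every protocol of Theorem 3 with linear $\ell_0$ has $\epsilon_{\rm sec}\ge c'p_{\rm acc}N^{1-\gamma}$ for large $N$ and some constant $c'>0$.*

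*Proof.* By Lemma 1, choose a pair with $\sum_yq(y)f(y)-w>R$. If $m$ does not divide $N$, discard the first $N\bmod m$ rounds. Conditioned on their settings, the remaining source still satisfies Eqs. (1) and (2).

For part 1, let $m\to\infty$ slowly enough that $m^2\tau_G\to0$. Take $\epsilon_0=1/m$, $\theta=1/N$ and $\Delta=N\sqrt{h(\zeta)}$. Then $\zeta\to0$, the last three terms of Eq. (10) are $o(N)$, and Eq. (11) tends to zero.

For part 2, $\sum_l\pi_l$ diverges, so the sum in Eq. (12) is $o(N)$.

For part 3, take $m=\lceil\log^2N\rceil$, $\epsilon_0=\theta=N^{-\gamma}$ and $\Delta=N/\log N$. The corrections in Eq. (10) are again $o(N)$. Since $\tau_G=O(G^{1-\gamma})$, we have $\zeta\le N^{1-\gamma}(\log N)^{O(1)}$, and Eq. (11) gives the upper bound. The lower bound is the first entry of Eq. (12). ∎

The rate in part 1 is positive for small $\varepsilon$ and $\sum_l\varepsilon_l$ whenever the ideal rate is positive, by the lower semicontinuity noted in Appendix B. For comparison, the truncation error bound of Ref. [4] has the form $\sqrt N\sum_{l>L}\sqrt{\varepsilon_l}$. With $L=o(N)$, it can vanish only if $\gamma>3$.

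The converse limits what Eqs. (1) and (2) alone can guarantee. More structure can restore exponential security. In case (c) with $\sum_ll\delta_l<\infty$, Theorem 1 with a small fixed $\beta$ gives an exponentially small $\epsilon_{\rm sec}$ for any $R<r(q)$.

## IV. Conclusions

We have proved finite-key security for correlated sources without dividing the block by the correlation length and without truncating the correlations. For short-range correlations, the additional finite-size cost vanishes with their strength. For long-range correlations described by fidelity bounds, summability is the exact decay condition, and we have found the optimal secrecy exponent for power laws.

All comparisons above are analytical. We report no simulations and do not claim a longer key than earlier proofs at every block size. In particular, the constant $V$ is crude, and Eq. (4) should be optimized directly in practice. Unlike Ref. [10], we do not treat detector memory or announcements made during transmission.

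## Appendix A: Application to specific source models

### 1. Sets of marginals

Consider signals $|\psi_i\rangle|e_i\rangle$ with $\langle\phi_i|\psi_i\rangle=\sqrt{1-\varepsilon}$ and $\langle e|e_i\rangle=\sqrt{1-\xi}$, for a fixed unit vector $|e\rangle$. Write $|e_i\rangle=\sqrt{1-\xi}|e\rangle+\sqrt\xi|e_i^\perp\rangle$. The overlaps of the signals are
$$(1-\xi)\langle\psi_j|\psi_i\rangle+\xi\langle\psi_j|\psi_i\rangle\langle e_j^\perp|e_i^\perp\rangle.\tag{A1}$$
Hence Alice's marginal lies in $\mathcal G_{\varepsilon,\xi}$. This set grows with $\xi$, because $\mathcal G_\varepsilon\subseteq\mathcal D$.

Fidelity inequalities can always be turned into these equalities [9, Lemma 4]. Uhlmann's theorem gives a purification whose overlap with the reference is real and at least the required value. Appending a qubit in a suitable state, and $|0\rangle$ to the reference, lowers the overlap to exactly that value.

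Every element of $\mathcal G_{\varepsilon,\xi}$ arises from vectors $\sqrt{1-\xi}|\psi_i\rangle\oplus\sqrt\xi|\chi_i\rangle$ with unit $|\chi_i\rangle$. Therefore $\mathcal G_{\varepsilon,\xi}\subseteq\mathcal G_{\varepsilon'}$ for $1-\varepsilon'=(1-\varepsilon)(1-\xi)$. Expanding $|\psi_i\rangle$ along $|\phi_i\rangle$ shows that the overlaps deviate by at most $2\sqrt\varepsilon+2\varepsilon+2\xi$. In $\mathcal G_{\varepsilon'}$, two orthogonal reference states can be rotated towards each other to reach the overlap $2\sqrt{\varepsilon'(1-\varepsilon')}$.

### 2. Proof of Proposition 1

Suppose an operator $O$ acts nontrivially on at most $l$ of the ancillas $A_1^{u-1}$. Then
$$\|D_uOD_u^{-1}-O\|_\infty\le(\kappa^{l/2}-1)\|O\|_\infty.\tag{A2}$$
Indeed, on those ancillas $D_u$ is proportional to $e^K$ with $\|K\|_\infty\le\frac l4\ln\kappa$. The map $[K,\cdot]$ has norm at most $\frac l2\ln\kappa$, and its exponential series gives Eq. (A2).

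(a) Choose purifications that depend only on the current and the $L$ previous settings, with $\langle\phi_{i_v}|\psi^{(v)}\rangle=\sqrt{1-\varepsilon}$. Fix $\mathbf h$ and $i_{u+1}^N$. Only pulses $u,\dots,u+L$ depend on $i_u$, and Eq. (A1) applies with $|e\rangle=\bigotimes_{v=u+1}^{u+L}|\phi_{i_v}\rangle$. Averaging over $i_{u+1}^N$ shows that the marginal lies in $\mathcal G_{\varepsilon,\xi}$.

Next write $|\Theta_u(\mathbf h)\rangle=|\Theta^0\rangle+|\Theta^1(\mathbf h)\rangle$, where $|\Theta^0\rangle$ is obtained by replacing pulses $v=u,\dots,u+L-1$ with $\sqrt{1-\varepsilon}|\phi_{i_v}\rangle$. The first term does not depend on $\mathbf h$. The second has norm at most $\sqrt\xi$ and depends only on the last $L$ entries of $\mathbf h$. Equation (A2) gives the claim. Near round $N$ there are fewer factors, which only decreases $\xi$.

(b) Let $\mathbf h^{[l]}$ be $\mathbf h$ with all but its last $l$ entries set to 0. Then
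$$|\Theta_u(\mathbf h)\rangle=|\Theta_u(\mathbf h^{[0]})\rangle+\sum_{l=1}^{u-1}\Big(|\Theta_u(\mathbf h^{[l]})\rangle-|\Theta_u(\mathbf h^{[l-1]})\rangle\Big).$$
The $l$th difference depends on $l$ entries. It changes only setting $u-l$, which moves pulse $u+k$ by at most $\delta_{l+k}$, so its norm is at most $b_l$. Apply Eq. (A2) to each term.

(c) We have $J_u=T_0T_1\cdots T_{u-1}J^0$. Here $J^0$ appends the ideal rounds $u,\dots,N$, the unitary $T_0$ acts only on those rounds, and for $l\ge1$
$$T_l=\sum_i|i\rangle\langle i|_{A_{u-l}}\otimes\bigotimes_{v\ge u}U_{v-u+l}(i)_{C_v}.$$
The operator $T_l-\mathbb 1$ acts on one past ancilla and has norm at most $b_l$. By Eq. (A2), conjugation by $D_u$ changes $T_l$ by at most $(\sqrt\kappa-1)b_l$. Expanding the product bounds the change of $J_u$ by $\prod_l[1+(\sqrt\kappa-1)b_l]-1$. Finally, use $1+x\le e^x$ and $\sum_lb_l=\sum_ll\delta_l$. ∎

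## Appendix B: Finite-key bounds

### 1. Auxiliary results

We use three known results.

**(R1) Multiplicativity** [15]. Let $\Phi$ be a completely positive map with classical outputs $(y,s)$. Let $\mathcal N(\Phi)$ be the supremum of $\sum_y\|(\rho_{s,y})_s\|_\beta$ over all $E$ and all states $\rho$ on the input and $E$, where $\rho_{s,y}$ are the blocks of $(\Phi\otimes{\rm id}_E)(\rho)$. Then $\mathcal N(\bigotimes_u\Phi_u)=\prod_u\mathcal N(\Phi_u)$. This is the classical-output case of the multiplicativity of completely bounded $1\to(1,\alpha)$ norms. By data processing, pure inputs suffice.

**(R2) Rényi leftover hashing** [19]. Hashing $(\rho_s)_s$ to $\ell$ bits gives an average trace distance from the ideal key of at most $2^{\beta\ell}\|(\rho_s)_s\|_\beta$. Both sides are homogeneous, so normalization is not needed.

**(R3) Uncertainty relation** [18]. Let $K$ and $\hat K$ be the outcomes of measuring $k$ qubits in the computational and Hadamard bases. Then $H(K|E)+H(\hat K)\ge k$.

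We also use that the purified distance $\sqrt{1-F}$ is a metric, contracts under channels, and is at most $\sqrt{2\epsilon}$ for states at trace distance $\epsilon$.

### 2. Proof of Lemma 1

The first part is a continuity estimate in the style of Ref. [20]. Let $\rho=\rho_{SYE}$ be normalized, let $\rho_y=\sum_s\rho_{s,y}$, and let $\omega=\mathbb 1_S\otimes\sum_y2^{-f(y)}|y\rangle\langle y|\otimes\rho_y$. Denote the left-hand side of Eq. (4) by $\Lambda$. Choose $\sigma\propto\rho_y$ in each term, with inverses taken on the support. Hölder's inequality over $y$ and the Araki–Lieb–Thirring inequality give
$$\Lambda^\alpha\le\operatorname{Tr}(\omega^{-\beta/2}\rho\,\omega^{-\beta/2})^\alpha\le\operatorname{Tr}\rho^\alpha\omega^{1-\alpha}=\mathbb E\,e^{(\alpha-1)Z}.$$
Here $Z=\ln(\rho_a/\omega_b)$ with probability $\rho_a|\langle a|b\rangle|^2$, where $(\rho_a,|a\rangle)$ and $(\omega_b,|b\rangle)$ are the eigenpairs of $\rho$ and $\omega$. We have
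$$\mathbb EZ=\ln2\,[\mathbb Ef-H(S|YE)]\le\ln2\,\langle W\rangle .$$
Also $\mathbb Ee^{-Z}\le\operatorname{Tr}\omega\le d\,2^{-f_{\min}}$. Since $\rho_{s,y}\rho_y^{-1}\rho_{s,y}\preceq\rho_{s,y}$, we get $\mathbb Ee^Z=\operatorname{Tr}\rho^2\omega^{-1}\le2^{f_{\max}}$.

For $t=\alpha-1\in(0,1]$, use $e^{tZ}\le1+tZ+t^2(e^Z+e^{-Z})$, together with $t/\alpha=\beta$ and $t^2/\alpha\le2\beta^2$. This gives $\log\Lambda\le\beta\langle W\rangle+\beta^2V$. Jensen's inequality $2^{\beta\langle W\rangle}\le\langle2^{\beta W}\rangle$ proves Eq. (4). Hoeffding's lemma gives $\log\operatorname{Tr}\rho\,2^{\beta W}\le\beta w+\beta^2\Omega^2/8$ on $\mathcal G$.

For the second part, $H(S|YE)$ with purifying $E$ is a continuous convex function of $\rho_{AB}$ [12]. Its minimum at given $(\rho_A,q)$, set to $+\infty$ when infeasible, is therefore convex and lower semicontinuous. This minimum equals the supremum of its affine minorants, which correspond to the tradeoff pairs. Since $\mathcal G$ is compact and convex, Sion's minimax theorem exchanges that supremum with the minimum over $\rho_A\in\mathcal G$. ∎

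### 3. From fidelity to entropy

Let $K$ be a string of $k(Y)\le k_{\max}$ bits. Call a state of $KYE$ *ideal* if, given $Y$, the string $K$ is uniform and independent of $E$. The next lemma is a complementarity argument [21].

**Lemma 2.** *If $\rho_{KYE}$ has fidelity at least $1-\zeta\ge\frac12$ with an ideal state, then $\mathbb E[k(Y)]-H(K|YE)\le h(\zeta)+\zeta k_{\max}$.*

*Proof.* Let $1-\zeta_y$ be the fidelity of the two states conditioned on $y$, with $\zeta_y=1$ if $y$ does not occur in the ideal state. The Cauchy–Schwarz inequality gives $\mathbb E_\rho[\zeta_Y]\le\zeta$.

Fix $y$. Let $\rho_a$ be Eve's operator for $K=a$, and let $\omega$ be her ideal state. Fix a purification $|\omega\rangle_{EE'}$ and choose purifications $|v_a\rangle$ of $\rho_a$ with $\langle\omega|v_a\rangle=\|\sqrt{\rho_a}\sqrt\omega\|_1$. The unit vector $\sum_a|a\rangle|v_a\rangle$ has overlap $\sqrt{1-\zeta_y}$ with $|+\rangle^{\otimes k}|\omega\rangle$. Its Hadamard outcome therefore differs from the all-plus string with some probability $\zeta_y'\le\zeta_y$. By data processing and (R3),
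$$k-H(K|E)\le k-H(K|EE')\le H(\hat K)\le h(\zeta'_y)+\zeta'_yk .$$
Average over $y$, using that $h$ is concave and increases on $[0,\frac12]$. ∎

### 4. From entropy to secrecy

From here on, $s$ and $y$ denote whole strings. Let $\rho_{s,y,\mu}$ be Eve's subnormalized state when step 4 succeeds with transcript $\mu$, for fixed public seeds of that step. Then $\sum_\mu\rho_{s,y,\mu}\preceq\rho_{s,y}$.

**Lemma 3.** *Suppose some function $K(s,y)$ of length $k(y)$ satisfies $\mathbb E[k(Y)]-H(K|YE)\le\Gamma$. If $\ell(y)\le k(y)-\lambda-\Delta-3\log(1/\theta)$ whenever $\ell(y)>0$, the protocol is $(3\theta+\Gamma/\Delta)$-secret.*

*Proof.* Fix $(y,\mu)$ with $\ell=\ell(y)>0$. For a hash function $g$ and output $t$, let $0\preceq P_{g,t}\preceq\mathbb 1$ be Eve's optimal test between the real and the ideal key. Define $c_s(g,t)=\delta_{t,g(s)}-2^{-\ell}$, so that $\sum_tc_s(g,t)=0$. The contribution of $(y,\mu)$ to the trace distance is $\sum_s\operatorname{Tr}\rho_{s,y,\mu}O_{s,\mu}$, where
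$$O_{s,\mu}=\mathbb E_g\sum_tc_s(g,t)\big(P_{g,t}-\tfrac12\big),\qquad\|O_{s,\mu}\|_\infty\le1 .$$
Under the inner product $\mathbb E_g\sum_t$, we have $\langle c_s,c_{s'}\rangle=\Pr[g(s)=g(s')]-2^{-\ell}$. The functions $c_s$ are thus orthogonal and have norm at most one. For a unit vector $|v\rangle$, Bessel's inequality applied to each component gives
$$\sum_s\|O_{s,\mu}|v\rangle\|^2\le\mathbb E_g\sum_t\|(P_{g,t}-\tfrac12)|v\rangle\|^2\le2^\ell/4 .$$
Hence $\sum_{s,\mu}O_{s,\mu}^2\preceq2^{\ell+\lambda}/4$.

Let $\Pi_{a,y}$ project onto the eigenspaces of $\sum_\mu\sum_{s:K(s,y)=a}O_{s,\mu}^2$ with eigenvalue above $\theta^2$. Set $\Pi_{a,y}=0$ if $\ell(y)=0$. Then
$$\sum_a\Pi_{a,y}\preceq2^{\ell+\lambda}/(4\theta^2).\tag{B1}$$
For $a=K(s,y)$ and $\Pi=\Pi_{a,y}$, we have $\|O_{s,\mu}(\mathbb 1-\Pi)\|_\infty\le\theta$. It follows that $\|O_{s,\mu}-\Pi O_{s,\mu}\Pi\|_\infty\le2\theta$, so $O_{s,\mu}\preceq\Pi+2\theta$. The total trace distance is therefore at most $P+2\theta$, where $P$ is the probability that $\rho_{KYE}$ passes the test $\{\Pi_{a,y}\}$.

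Now replace $K$ by a uniform string. By Eq. (B1), the resulting state passes with probability $Q\le\theta2^{-\Delta}/4$. The relative entropy of $\rho_{KYE}$ with respect to this state is at most $\Gamma$. Data processing and $(1-P)\ln(1-P)\ge-P$ give
$$\Gamma\ge P\log\frac{P}{eQ}.$$
If $P>\theta$, the logarithm exceeds $\Delta$. In either case $P\le\theta+\Gamma/\Delta$. ∎

## Appendix C: Technical results

### 1. Proof of Theorem 1

*Step 1: removing Eve.* Define
$$\Phi(\cdot)=\sum_{s,y}2^{\beta f(y)}\operatorname{Tr}\big[M_{s,y}X^{-1/2}(\cdot)X^{-1/2}\big]\,|y,s\rangle\langle y,s|$$
on a single round. Equation (4) states that $\mathcal N(\Phi)\le1$, so $\mathcal N(\Phi^{\otimes N})\le1$ by (R1). Apply this to the state after Eve's attack, conjugated by $(X^{1/2})^{\otimes N}$. Eve does not change the marginal on $A_1^N$, so
$$\sum_y2^{\beta\sum_uf(y_u)}\|(\rho_{s,y})_s\|_\beta\le\langle\Psi|X^{\otimes N}|\Psi\rangle.\tag{C1}$$

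*Step 2: bounding the source term.* Let $Z_u=\langle\Psi|X^{\otimes u}\otimes\mathbb 1|\Psi\rangle$, so that $Z_0=1$. Write $|\Psi\rangle=J_u|\Psi_{u-1}\rangle$, where $|\Psi_{u-1}\rangle$ is the state of the first $u-1$ rounds. Define
$$|a'\rangle=J_uD_u|\Psi_{u-1}\rangle,\qquad|b'\rangle=D_u|\Psi\rangle=(D_uJ_uD_u^{-1})D_u|\Psi_{u-1}\rangle,$$
and let $|a\rangle$ and $|b\rangle$ be their normalizations. Then $Z_u/Z_{u-1}=\langle b|X_{A_u}|b\rangle$.

The vector $|a'\rangle$ has the form $\sum_{\mathbf h}|\mathbf h\rangle|\chi_{\mathbf h}\rangle|\Theta_u(\mathbf h)\rangle$, with $|\chi_{\mathbf h}\rangle$ on $C_1^{u-1}$. The vectors $|\mathbf h\rangle$ are orthonormal. Hence the $A_u$-marginal $\rho$ of $|a\rangle$ is a mixture of the marginals of the $|\Theta_u(\mathbf h)\rangle$, and $\rho\in\mathcal G$.

Since $J_u$ is an isometry, Eq. (6) gives $\||b'\rangle-|a'\rangle\|\le\nu\||a'\rangle\|$. Thus $|a\rangle$ lies within distance $\nu$ of the line spanned by $|b\rangle$. Up to a phase, $|b\rangle=\cos\varphi\,|a\rangle+\sin\varphi\,|a^\perp\rangle$ with $0\le\sin\varphi\le\nu$. With $\bar x=\operatorname{Tr}\rho X$,
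$$\begin{aligned}\langle b|X|b\rangle-\bar x&=2\cos\varphi\sin\varphi\operatorname{Re}\langle a^\perp|(X-\bar x)|a\rangle+\sin^2\!\varphi\,\langle a^\perp|(X-\bar x)|a^\perp\rangle\\&\le2\nu\sqrt{\operatorname{Var}_\rho X}+\nu^2(x_{\max}-x_{\min}).\end{aligned}$$
Therefore $Z_u\le zZ_{u-1}$, and $Z_N\le z^N$.

*Step 3: post-processing.* Positive operators satisfy $\sum_\mu\operatorname{Tr}R_\mu^\alpha\le\operatorname{Tr}R^\alpha$ whenever $\sum_\mu R_\mu\preceq R$. Using a common $\sigma$ and Hölder's inequality over the at most $2^\lambda$ transcripts, we obtain
$$\sum_\mu\|(\rho_{s,y,\mu})_s\|_\beta\le2^{\beta\lambda}\|(\rho_{s,y})_s\|_\beta .$$
By (R2), Eq. (8) and Eq. (C1), the trace distance from the ideal key is at most
$$\sum_{y:\ell(y)>0}2^{\beta(\ell(y)+\lambda)}\|(\rho_{s,y})_s\|_\beta\le\epsilon_{\rm sec}\,z^{-N}Z_N\le\epsilon_{\rm sec}.\qquad∎$$

### 2. Proof of Theorem 2

For $j=1,\dots,G$, let $\mathcal S_j=\{j,j+G,\dots,j+(m-1)G\}$ and
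$$k_j=\max\Big\{0,\Big\lfloor\sum_{u\in\mathcal S_j}f(y_u)-mw-2\sqrt{mV_0\log(1/\epsilon_0)}\Big\rfloor\Big\}\le mf_+ .$$
Apply an independent, uniformly random function $g_j$ to the raw symbols in $\mathcal S_j$, and let $K_j$ be the first $k_j$ bits of the output. These keys are fictitious.

*Step 1: each set is nearly memoryless.* Fix $j$ and all settings outside $\mathcal S_j=\{u_1<\dots<u_m\}$. Let segment $n$ consist of pulses $u_n,\dots,u_{n+1}-1$, with $u_{m+1}=N+1$. The pulses before $u_1$ are in a fixed state. Define a modified source in which, for each $n<m$, the setting $i_{u_n}$ is replaced by 0 in all pulses from $u_{n+1}$ onward.

Each replacement affects only lags $l\ge G$. By Eq. (2) and multiplicativity of the fidelity, the states before and after it have fidelity at least $\prod_{l\ge G}(1-\varepsilon_l)\ge1-\tau_G$. The real and modified joint states of settings and pulses are therefore within purified distance $m\sqrt{\tau_G}$.

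*Step 2: each fictitious key is nearly ideal.* In the modified source, segment $n$ depends only on $i=i_{u_n}$. Its first pulse satisfies Eq. (1). By Eq. (2), the rest of the segment has fidelity at least $1-\xi$ with its state for $i=0$. Take $|e\rangle$ to be a purification of that state. By Appendix A.1, the segment has purifications whose ancilla marginal lies in $\mathcal G_{\varepsilon,\xi}$.

The $m$ segments thus form a memoryless source, with $\nu=0$. Give Eve the outside settings, so that she can produce the announcements of the outside rounds herself. Apply Theorem 1 with $\lambda=0$, the witness of Lemma 1, and $\beta^2=\log(1/\epsilon_0)/(mV_0)\le\frac14$. It shows that $K_j$ is $\epsilon_0$-secret for the modified source.

By the triangle inequality, the state obtained with the real source is within purified distance $\sqrt\zeta$ of an ideal state. Apply Lemma 2 and average over the outside settings $I_{\bar j}$:
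$$H(K_j\,|\,Y_1^NE\,g_1^GI_{\bar j})\ge\mathbb E[k_j]-h(\zeta)-\zeta mf_+ .$$

*Step 3: combining the sets.* Every $K_{j'}$ with $j'\ne j$ is a function of $Y_1^N$, $g_1^G$ and $I_{\bar j}$. The chain rule and data processing give
$$\mathbb E\Big[\sum_jk_j\Big]-H(K_1^G\,|\,Y_1^NE\,g_1^G)\le G\,h(\zeta)+N\zeta f_+=:\Gamma .$$
Append $g_1^G$ to the announcements. This does not affect secrecy, because these functions are independent of the protocol. Equation (10) implies $\ell\le\sum_jk_j-\lambda-\Delta-3\log(1/\theta)$. Lemma 3 with $K=K_1^G$ then gives Eq. (11). ∎

### 3. Proof of Theorem 3

Let $R_u\in\{0,\dots,u-1\}$ be independent, with $\Pr[R_u\ge l]=\pi_l$ for $1\le l<u$. Pulse $u$ consists of $|\phi_{i_u}\rangle$ and a classical flag containing $R_u$ and the $R_u$ previous settings. The reference state is identified with $|\phi_{i_u}\rangle$ together with the flag $R_u=0$.

The fidelity with the reference is at least $1-\pi_1\ge1-\varepsilon$. Changing $i_{u-l}$ alters the flag only if $R_u\ge l$, so the fidelity in Eq. (2) is $(1-\pi_l)^2\ge1-\varepsilon_l$. The source therefore satisfies both assumptions.

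Eve keeps the flags and sends the states $|\phi_{i_u}\rangle$ through the given channel. The protocol runs exactly as with the ideal source, independently of $R_1^N$. Let $n$ be the number of settings that appear in no flag. If $n\le n_0$, Eve can list at most $n_A^{n_0}\le2^{\ell_0-1}$ candidates for the key.

Consider the test that accepts when $n\le n_0$, $\ell\ge\ell_0$, and the key is on the list. The real key passes with probability $p_{\rm acc}\Pr[n\le n_0]$. An ideal key passes with at most half of this probability. Hence
$$\epsilon_{\rm sec}\ge\tfrac12\,p_{\rm acc}\Pr[n\le n_0].$$

If $n_0\ge N$, then $\Pr[n\le n_0]=1$ and we are done. Otherwise, $n\le n_0$ holds whenever one of the last $n_0$ pulses has $R_u=u-1$. This has probability at least $1-(1-\pi_N)^{n_0}\ge1-e^{-n_0\pi_N}$, which gives the first entry of Eq. (12).

Finally, setting $N-k$ appears in no flag with probability $\prod_{l=1}^k(1-\pi_l)\le e^{-(\pi_1+\dots+\pi_k)}$. Summing over $k$ bounds $\mathbb E[n]$, and Markov's inequality gives the second entry. ∎
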